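\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}

\title{A square-root law for solubilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theorems of Hai-Reuven and Sabatini show that the solubilizer of an element $x$ of a finite group $G$
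has cardinality divisible by the orders of the centralizer and the normalizer of $\langle x\rangle$.
We prove that centralizers also control solubilizers from above.
If $G$ is nonabelian simple, then the solubilizer has density at most $|G:C_G(x)|^{-1/2+o(1)}$, and the exponent is best possible.
We obtain a polynomial bound of the same kind for every finite group,
and answer a question of Fulman, Garzoni and Guralnick.
\end{abstract}

\maketitle

\section{Introduction}

For an element $x$ of a finite group $G$, the \emph{solubilizer} $\Sol_G(x)$ consists of those $y\in G$
that generate a soluble subgroup together with $x$.
Hai-Reuven \cite{HR13} showed in 2013 that $|\Sol_G(x)|$ is a multiple of $|C_G(x)|$,
and Sabatini \cite{Sab26} has recently replaced the centralizer by $N_G(\langle x\rangle)$, as predicted in \cite{MPZ25}.
These results bear on the general problem of determining the cardinalities of solubilizers \cite[Question~2]{ADM23}.
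Here we ask how much larger than the centralizer a solubilizer can be.

The first upper bound is due to Guralnick, Kunyavski\u{\i}, Plotkin and Shalev \cite{GKPS06}:
$\Sol_G(x)\neq G$ unless $x$ lies in the soluble radical.
Lucchini \cite{Luc24} conjectured a uniform version, and its proof was completed by Fulman, Garzoni and Guralnick \cite{FGG24}.
It says that if $S$ is a nonabelian simple group and $a,b\in\Aut(S)$ with $a\ne1$,
then the proportion of $y\in bS$ with $\langle a,y\rangle$ soluble is bounded away from $1$.
The authors of \cite{FGG24} asked whether this proportion tends to $0$ as $|S|\to\infty$, and proved that it does when the size of the field grows.
Lucchini \cite{Luc26} has just settled the alternating case.
To our knowledge, the question has remained open for classical groups over small fields.
There $a$ and $y$ can fail to generate a group containing $S$ with probability bounded away from $0$, so results on random generation are not enough.

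We determine the correct rate of decay. Write $x^S$ for the set of $S$-conjugates of $x$.

\begin{theorem}\label{thSimple}
Let $\eps>0$, and let $S$ be a nonabelian finite simple group of sufficiently large order. Then, for every $x\in S$,
\[ \frac{|\Sol_S(x)|}{|S|}\ \le\ |x^S|^{-1/2+\eps}. \]
\end{theorem}

So $|\Sol_S(x)|$ is essentially at most the geometric mean of $|S|$ and $|C_S(x)|$.
The exponent $1/2$ cannot be improved for alternating groups or for any Lie type (Remark~\ref{remSharp}).
With a smaller exponent, a bound of the same shape holds in every finite group.

\begin{theorem}\label{thAll}
There is an absolute constant $\delta>0$ with the following property.
If $G$ is a finite group, $x\in G$, and $M_1,\dots,M_t$ are the nonabelian factors in a chief series of $G$, then
\[ \frac{|\Sol_G(x)|}{|G|}\ \le\ \prod_{i=1}^t|M_i:C_{M_i}(x)|^{-\delta}. \]
\end{theorem}

The bound that follows from \cite{Luc24,FGG24} saves only a constant factor for each $M_i$ not centralized by $x$.
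Theorem~\ref{thAll} shows that if $|\Sol_G(x)|\ge\eps|G|$, then the simple direct factors of the $M_i$ not centralized by $x$
are bounded in terms of $\eps$, both in number and in order.
Our last statement answers the question of Fulman, Garzoni and Guralnick, because $|S|\le|a^S|!$ whenever $a\neq1$.

\begin{theorem}\label{thCoset}
Let $S$ be a nonabelian finite simple group and $a,b\in\Aut(S)$.
The proportion of $y\in bS$ with $\langle a,y\rangle$ soluble is at most $|a^S|^{-\delta}$.
It is at most $|a^S|^{-1/2+\eps}$ if $S$ is alternating or classical, of sufficiently large degree or dimension in terms of $\eps>0$.
\end{theorem}

The proofs use the Classification of Finite Simple Groups.
The main difficulty comes from elements of small support, for which there are far too many soluble subgroups for a union bound.
We get around this by recording only the small part of the structure of $\langle x,y\rangle$ that is affected by $x$.

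\section{Preliminaries}

Implied constants are absolute unless a subscript says otherwise, and $C$ denotes an absolute constant that may change from line to line.
We identify a nonabelian finite simple group $S$ with its group of inner automorphisms.

For Theorem~\ref{thAll} we need several fixed classes at once.
Given $\ba=(a_1,\dots,a_c)\in\Aut(S)^c$ and $b\in\Aut(S)$, choose $x_j\in a_j^S$ and $y\in bS$ uniformly and independently, and set
\[ P(\ba,b):=\Pr\big(\langle x_1,\dots,x_c,y\rangle\text{ is soluble}\big),
\qquad w(\ba):=\prod_{j=1}^c|a_j^S|. \]
For $c=1$, $P(\ba,b)$ is the proportion in Theorem~\ref{thCoset}.
Deleting entries of $\ba$ cannot decrease $P$, and deleting trivial entries changes neither $P$ nor $w$.
When bounding $P$ we therefore assume that $c\ge1$ and that every $a_j$ is nontrivial.

The following form of the union bound is standard; compare \cite[Section~3]{FGG24}.

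\begin{lemma}\label{lemCount}
Let $I\unlhd\Gamma$ be finite groups and $a_1,\dots,a_c,b\in\Gamma$.
Choose $x_j\in a_j^I$ and $y\in bI$ uniformly and independently.
Let $\mathcal X$ be an $I$-invariant subset of a $\Gamma$-set, with an $I$-invariant relation of \emph{compatibility} between $\Gamma$ and $\mathcal X$.
The probability that some $X\in\mathcal X$ is fixed by $y$ and compatible with every $x_j$ is at most
\[ \sum_{X}\ \prod_{j=1}^c\Pr(x_j\text{ is compatible with }X), \]
where $X$ runs over representatives of the $I$-orbits on $\mathcal X$.
\end{lemma}
\begin{proof}
The elements of $bI$ fixing $X$, if there are any, form a coset of the stabilizer of $X$ in $I$.
So $y$ fixes $X$ with probability at most $1/|X^I|$. Now sum over $\mathcal X$.
\end{proof}

We use four results on orders and numbers of subgroups.
A soluble subgroup of $\Sym(d)$ has order at most $3^d$ \cite{Dix67},
and $\Sym(d)$ has at most $2^{17d}$ conjugacy classes of maximal soluble subgroups \cite{Pyb93}.
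If $N$ is a finite $\F_p$-space, then a completely reducible soluble subgroup of $\GL(N)$ has order at most $|N|^{9/4}$ \cite{Pal82,Wol82},
and $\GL(N)$ has at most $|N|^{O(g)}$ conjugacy classes of $g$-generated irreducible subgroups \cite{JP11}.
Choosing first the image of a representation and then the images of the generators, we obtain the next lemma from the last two results.

\begin{lemma}\label{lemModules}
Up to isomorphism, a $g$-generated group has at most $m^{O(g)}$ irreducible $\F_p$-modules of cardinality $m$ on which it acts as a soluble group.
\end{lemma}

\section{Alternating groups}

Let $H\leqslant\Sym(n)$ be soluble.
On each orbit fix an unrefinable chain of $H$-invariant partitions, running from the whole orbit down to the singletons.
By a \emph{block} we mean a part of one of these partitions. The blocks form a forest with at most $2n$ vertices.
A block $B$ is \emph{critical} for $x\in H$ if it is maximal subject to the condition that $x$ fixes $B$ and moves one of its children.

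\begin{lemma}\label{lemBlocks}
Let $x\in H$ move exactly $m\ge2$ points.
The critical blocks of $x$ are disjoint and cover its support. There are at most $m/2$ of them, and their total size is at most $2m$.
Moreover, $H$ contains at most $(Cn/m)^{m/2}$ elements moving exactly $m$ points.
\end{lemma}
\begin{proof}
Disjointness follows from maximality. The smallest $x$-invariant block containing a moved point has a moved child, so it lies in a critical block.
The stabilizer of a block acts on its children as a primitive soluble group.
Such a group is affine, so its nonidentity elements move at least half of the points.
Hence $x$ moves at least half of the points of each critical block, and at least two of them. This gives the bounds on number and size.

An element of $H$ is determined by its critical blocks and its restrictions to them.
The restriction to $B$ lies in a given soluble subgroup of $\Sym(B)$. So the number of elements in question is at most
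$3^{2m}\sum_{k\le m/2}\binom{2n}{k}\le(Cn/m)^{m/2}$.
\end{proof}

\begin{proposition}\label{propAlt}
Let $S=\Alt(n)$ with $n\ge7$. Suppose that $a_j$ moves $m_j$ points, and let $m=\sum_jm_j$. Then
\[ P(\ba,b)\le\Big(\frac{C\log n}{n}\Big)^{m/2}. \]
In particular $P(\ba,b)\le w(\ba)^{-1/2+\eps}$ if $n$ is large in terms of $\eps$.
\end{proposition}
\begin{proof}
At the cost of a factor $2^{c+1}\le2^m$, we let $x_j$ range over $a_j^{\Sym(n)}$ and $y$ over $\Sym(n)$.
Suppose that $H=\langle x_1,\dots,x_c,y\rangle$ is soluble.
Let $\Delta_1,\dots,\Delta_k$ be the $H$-orbits on which some $x_j$ acts nontrivially, so that $k\le m/2$.
Among the blocks in $\Delta_i$ that are critical for some $x_j$, let $B_i$ have the largest size $d_i$.
Lemma~\ref{lemBlocks} gives $\sum_id_i\le2m$.
Every $x_j$ fixes each block on the level of $B_i$, since otherwise it would have a larger critical block.
Hence $y$ permutes these blocks in a single cycle, of length $\ell_i$ say.

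Fix representatives for the classes of maximal soluble subgroups of each symmetric group.
Take any block $B$ in the $i$-th cycle, and label its points by $1,\dots,d_i$ so that the group induced on $B$ by its stabilizer lies in a representative $X_i$.
Transport the labels to $By,\dots,By^{\ell_i-1}$ by means of $y$.
Then $y$ is determined on $\Delta_i$ by the labelling and by the element $z_i\in X_i$ that $y^{\ell_i}$ induces on $B$.
Also, every $x_j$ lies in the soluble group $\prod_iX_i^{\ell_i}\leqslant\Sym(n)$.

There are at most $C^m$ choices for $k$ and the $d_i,X_i,z_i$.
Given also the $\ell_i$, there are at most $n!$ choices for the labelled sets $\Delta_i$ together with the action of $y$ on the remaining points.
Then Lemma~\ref{lemBlocks} bounds the number of choices for each $x_j$.
Every tuple $(x_1,\dots,x_c,y)$ is obtained at least $\ell_1\cdots\ell_k$ times, because of the choice of the blocks $B$.
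So the number of tuples generating a soluble group is at most
\[ C^m\,n!\,\Big(\sum_{\ell\le n}\frac1\ell\Big)^{m/2}\prod_j\Big(\frac{Cn}{m_j}\Big)^{m_j/2}. \]
Both assertions now follow from $(n/2e)^{m_j}m_j^{-m_j/2}\le|a_j^{\Sym(n)}|\le n^{m_j}$.
\end{proof}

\section{Classical groups of large dimension}

In this section $S$ is a classical group over $\F_q$, in characteristic $p$, whose natural module has large dimension $n$.
Our reference for the geometry is \cite{KL90}.

\subsection{Forms and flags}\label{secFlags}
Put $K=\F_q$ if $S$ is symplectic or orthogonal, and $K=\F_{q^2}$ if $S$ is unitary.
In these cases let $V$ be the natural module, with its nondegenerate form $\beta$.
For orthogonal groups the quadratic form is part of the structure, and $n$ is even if $p=2$.
We treat linear groups as unitary groups over $K=\F_q\times\F_q$, with the involution that swaps the factors.
Here $V$ is the sum of the natural module and its dual, and $\beta((u,f),(v,g))=(g(u),f(v))$.

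In all cases $V$ is a free $K$-module of rank $n$.
Let $I$ be its isometry group and $\Gamma$ its group of semisimilarities.
Thus each $h\in\Gamma$ is $\sigma$-semilinear and satisfies $\beta(uh,vh)=\tau\beta(u,v)^\sigma$,
for some $\tau\in\F_q^\times$ and some automorphism $\sigma$ of $K$ commuting with the involution.
We have $\Aut(S)=\Gamma/K^\times$, including the graph automorphisms of linear groups.
The derived subgroup $I'$ maps onto $S$, and $|I:I'|\le4q$.
So we may lift $a_j$ and $b$ to $\Gamma$, and choose $x_j\in a_j^I$ and $y\in bI$, at the cost of a factor $q^{O(c)}$ in our bounds for $P(\ba,b)$.
We do this throughout.

The symbol $\dim$ refers to $\F_q$. For $K$-modules $A,B$ put
\[ (A,B):=\log_q|\Hom_K(A,B)|. \]
This is additive in both variables, and $(A,V)=n\dim A$.
If $A^*$ denotes the conjugate dual of $A$, then $(A^*,B^*)=(A,B)$. For submodules $B\le A\le V$ we have $B^\perp/A^\perp\cong(A/B)^*$.

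Let $Y_0\le Y\le V$ with $\dim Y=s\le n/10$.
Choosing the images of basis vectors one at a time and applying Witt's lemma, we see that
the isometries fixing $Y_0$ pointwise have at least
\begin{equation}\label{eqWitt}
q^{\,n\dim(Y/Y_0)-O(s^2)}
\end{equation}
distinct restrictions to $Y$.

The \emph{support} of $x\in I$ is $s=\dim[V,x]$.
Since $C_V(x)=[V,x]^\perp$, at most $q^{s^2}$ isometries share a given $[V,x]$. Thus, for $s\le n/10$,
\begin{equation}\label{eqClass}
q^{sn-O(s^2)}\le|x^I|\le q^{sn+s^2}.
\end{equation}
We include a proof of the following well-known dichotomy.

\begin{lemma}\label{lemDich}
Let $\eta>0$ be sufficiently small, let $n$ be large in terms of $\eta$, and let $a\in\Gamma$.
Then either $aK^\times$ contains an isometry of support at most $\eta n$, or $|a^I|\ge q^{\eta n^2/20}$.
\end{lemma}
\begin{proof}
Let $V_1\le V$ be the natural module.
Choose $v_1,\dots,v_k\in V_1$, with $k$ maximal, such that $v_1,v_1a,\dots,v_k,v_ka$ are independent.
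If $k\ge\eta n/12$, put $j=\lfloor\eta n/12\rfloor$.
An isometry $g$ fixing $v_1,\dots,v_j$ satisfies $v_ia^g=(v_ia)g$ for $i\le j$, so \eqref{eqWitt} gives $|a^I|\ge q^{jn-O(j^2)}$, as required.

Suppose that $k<\eta n/12$. Then $a$ stabilizes $V_1$.
Let $Z$ be the span of the $2k$ vectors, and $Z'$ a complement to $Z+Za^{-1}$ in $V_1$.
By maximality, each nonzero $v\in Z'$ satisfies $va\equiv\lambda_vv\pmod Z$ for some nonzero scalar $\lambda_v$.
Additivity forces $\lambda_v$ to be a constant $\lambda$, and then $a$ is linear.
So $a-\lambda$ has rank at most $6k$ on $V_1$.
After multiplication by a scalar, $a$ becomes an isometry of support at most $12k$.
\end{proof}

We attach a flag to each subgroup $H\leqslant\Gamma$.
Let $W$ be a maximal $H$-invariant submodule of $V$ on which $\beta$ vanishes.
An $H$-composition series of $W$ and the perpendicular spaces of its terms give
\[ 0=W_0<W_1<\dots<W_k=V,\qquad W_i^\perp=W_{k-i}. \]
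We call the quotients $M_i=W_i/W_{i-1}$ the \emph{layers}.
By the maximality of $W$, the \emph{middle layer} $W^\perp/W$ (which may be absent) is an orthogonal sum of nondegenerate $H$-irreducible submodules.
These summands and the remaining layers are the \emph{constituents}.

By Witt's lemma, the $I$-orbit of such a flag is determined by the isomorphism types of its layers.
Its stabilizer in $I$ induces, independently, all $K$-automorphisms of the layers below $W$ and all isometries of $W^\perp/W$.
The same holds for any self-dual subflag containing $W$.

One adjustment is needed if $S$ is orthogonal, $p=2$, and $W$ is not totally singular.
Then we require all flags to contain the hyperplane $W^\circ$ of singular vectors of $W$, and regard $W^\perp/W$ as a symplectic space.
The previous paragraph holds for flags of this second kind, except for the $1$-dimensional layer $W/W^\circ$.
The action of an element of $\Gamma$ on that layer is determined by $\sigma$ and $\tau$, so it does not affect the counts below.

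\subsection{Elements of small support}
We first examine a single constituent.

\begin{lemma}\label{lemIrr}
Let $H$ be a soluble group of semilinear maps acting irreducibly on a finite $K$-module $N$,
and let $L\unlhd H$ consist of $K$-linear maps. Then one of the following holds.
\begin{enumerate}
\item[(i)] $L$ has an abelian subgroup $A\unlhd H$ that does not consist of scalars.
In this case $D=K[A]$ is a direct product of fields permuted transitively by $H$.
\item[(ii)] $\dim N\le8\dim[N,x]$ for all $1\neq x\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A$ exists, irreducibility shows that the nilradical of $D$ is zero and that $H$ is transitive on the primitive idempotents.

Otherwise let $F$ be the Fitting subgroup of $L$, so that $C_L(F)=Z(F)$ consists of scalars.
If $F$ had class $d\ge3$, then $\gamma_{d-1}(F)$ would be abelian and noncentral. So $F'\leqslant Z(F)$.
Given $1\ne x\in L$, it follows that one of $x$, $[x,f]$, $[x,f,f']$ is a nonidentity scalar for suitable $f,f'\in F$.
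This scalar $z$ is a product of at most four conjugates of $x^{\pm1}$, so $\dim[N,z]\le4\dim[N,x]$.
As a $K$-module, $N$ has either one homogeneous component or two of equal size, so $\dim[N,z]\ge\frac12\dim N$.
\end{proof}

\begin{lemma}\label{lemAlg}
Let $D$ be as in (i), with $\dim N\le2n$, and let $T$ be a $K$-module of dimension $s$.
As $x$ ranges over the $K$-automorphisms of $N$ normalizing $D$, there are at most
\[ q^{(T,N)/2+O(s^2)}\,n^{O(s)} \]
submodules $[N,x]$ isomorphic to $T$.
\end{lemma}
\begin{proof}
Write $D=D_1\times\dots\times D_r$ and, correspondingly, $N=N_1\oplus\dots\oplus N_r$.
Let $e$ be the degree of $D_1$ over the image of $K$ in it, and let each homogeneous $K$-component of $N$ be the sum of $r'$ of the $N_i$.
Since $A$ is not scalar, $er'\ge2$.

If $x$ centralizes $D$, then $[N,x]$ is a direct sum of $u\le s$ simple $D$-modules, each generated by a vector in some $N_i$.
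This gives at most $(r|N_1|)^u$ possibilities, while $q^{(T,N)}=|N_1|^{uer'}\ge|N_1|^{2u}$.

Otherwise $x$ moves some $N_i$ or induces a nontrivial automorphism of some $D_i$. In both cases $\dim N_1\le2s$.
An $\langle x\rangle$-orbit of length $\ell\ge2$ on the $N_i$ contributes at least $(\ell-1)\dim N_1$ to $s$.
So $x$ moves at most $2s$ of the $N_i$, and the sum of the $N_i$ in any one orbit has dimension at most $2s$.
There are $n^{O(s)}$ possibilities for the orbits, and $[N,x]$ is spanned by $s$ vectors, each lying in one of these sums.
This gives at most $n^{O(s)}q^{2s^2}$ possibilities.
\end{proof}

\begin{proposition}\label{propSmall}
If each $a_j$ is an isometry of support $s_j$, with $1\le s_j\le n/10$, then
\[ P(\ba,b)\le\prod_jq^{-s_jn/2+O(s_j^2+s_j\log n)}. \]
\end{proposition}
\begin{proof}
Let $m=\sum_js_j$, and suppose that $H=\langle x_1,\dots,x_c,y\rangle$ is soluble.
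Let $L\leqslant I$ be the normal closure of $x_1,\dots,x_c$ in $H$.

\smallskip\noindent\emph{Step 1: the skeleton.}
Take a flag for $H$ as in Section~\ref{secFlags}, and shorten it as follows.
Keep $0$ and $W$ (and $W^\circ$, if present).
Keep $W_{i-1}$ and $W_i$ whenever $[V,x_j]\cap W_{i-1}\ne[V,x_j]\cap W_i$ for some $j$.
Keep the perpendicular spaces of all these terms, and discard the rest. This leaves $O(m)$ terms.
If a new layer $W_i/W_h$ is not an old one, then $[V,x_j]\cap W_i\le W_h$ for all $j$, so every $x_j$ acts trivially on it.
In the middle layer, merge into one all the constituents on which every $x_j$ acts trivially; there are at most $m$ others.
We now have $O(m)$ constituents, and each is $H$-irreducible or centralized by $L$.

Apply Lemma~\ref{lemIrr} to the groups induced by $H$ and $L$ on each irreducible constituent below $W^\perp$, and attach the algebra $D$ to it if (i) holds.
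When a layer below $W$ receives an algebra, attach the adjoint algebra to the dual layer.
We call the short flag, with its constituents and algebras, a \emph{skeleton}. It is fixed by $y$.

Say that $x\in I$ is compatible with a skeleton if it stabilizes the flag and the constituents, and for each constituent $N$ one of the following holds:
\[ [N,x]=0;\qquad \dim N\le8\dim[N,x];\qquad N\text{ carries an algebra normalized by }x. \]
An isometry has commutator spaces of equal dimension on dual layers, so every $x_j$ is compatible with the skeleton of $H$.

\smallskip\noindent\emph{Step 2: there are $n^{O(m)}$ orbits of skeletons.}
Up to $I$, there are $n^{O(m)}$ choices for the flag and the decomposition of the middle layer.
It remains to see that each constituent carries $n^{O(1)}$ classes of algebras under the stabilizer of these data.
On a layer below $W$, the class of $D$ is determined by $r$ and $|D_1|$.

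On a constituent $N$ of the middle layer, $A$ consists of isometries, so $D$ is closed under adjoints.
Thus $N$ is an orthogonal sum of hyperbolic pairs $N_i\oplus N_{i'}$ and nondegenerate spaces $N_i$.
On the latter, $\beta$ is the trace of a hermitian, symmetric or alternating form over $D_i$ (see \cite[Sections~4.2 and~4.3]{KL90}).
Given $r$ and $|D_1|$, there are boundedly many isometry types for each summand, hence $n^{O(1)}$ types for $(N,\beta,D)$.
A quadratic form in characteristic $2$ adds nothing. Indeed $C_N(A)=0$, so it is the only $A$-invariant quadratic form polarizing to $\beta$.
It is therefore also the only one invariant under all the isometries of $\beta$ lying in $D$, and so it is determined by $\beta$ and $D$.

\smallskip\noindent\emph{Step 3: counting compatible elements.}
Fix a skeleton, and rename its flag $W_0<\dots<W_k$ and its layers $M_i$.
For a compatible $x$ of support $s$, put
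\[ Y=[V,x],\qquad Y_i=Y\cap W_i,\qquad T_i=[M_i,x]. \]
The module $Y_i/Y_{i-1}$ embeds in $M_i$, and its image contains $T_i$.
There are $n^{O(s)}$ choices for the isomorphism types of all the $Y_i/Y_{i-1}$ and all the $[N,x]$, and we fix them.
Let $\theta=\sum_i(T_i,M_i)$.
Each $T_i$ is the sum of the $[N,x]$ over the constituents of $M_i$.
By compatibility and Lemma~\ref{lemAlg}, the number of choices for the submodules $T_1,\dots,T_k$ is at most
\begin{equation}\label{eqT}
q^{\theta/2+O(s^2)}\,n^{O(s)}.
\end{equation}

Fix these as well. We can write $Y=\bigoplus_i(A_i\oplus B_i)$, where $A_i\oplus B_i$ is a complement to $Y_{i-1}$ in $Y_i$ and $A_i$ maps isomorphically onto $T_i$.
There are at most $q^{(T_i,W_{i-1})}$ choices for $A_i$, and at most $q^{(B_i,W_i)}$ for $B_i$.
So there are at most $q^{\xi-\theta}$ choices for $Y$, where
\[ \xi=\sum_i(Y_i/Y_{i-1},W_i)=\sum_i(Y/Y_{i-1},M_i). \]

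We bound $\xi$ by duality. Since $C_V(x)=Y^\perp$, we have
\[ [W_i,x]\cong(W_i+Y^\perp)/Y^\perp\cong(Y/Y_{k-i})^*. \]
On the other hand, $[W_i,x]$ maps onto $T_i$ with kernel contained in $Y_{i-1}$.
As $M_{k+1-i}\cong M_i^*$, it follows that
\[ (Y/Y_{k-i},M_{k+1-i})=([W_i,x],M_i)\le(T_i,M_i)+(Y_{i-1},M_i). \]
Summing over $i$ gives $\xi\le\theta+(Y,V)-\xi$, that is,
\[ \xi-\theta\le\frac{sn}{2}-\frac{\theta}{2}. \]
The last term cancels the corresponding term in \eqref{eqT}.
Since $Y$ determines $x$ up to $q^{s^2}$ choices, at most $q^{sn/2+O(s^2)}n^{O(s)}$ elements of support $s$ are compatible with the skeleton.
The proposition now follows from \eqref{eqClass}, Step~2 and Lemma~\ref{lemCount}.
\end{proof}

\subsection{Large conjugacy classes}
For the remaining elements we can afford a much larger error term.

\begin{proposition}\label{propLarge}
For arbitrary $a_j\in\Gamma$ we have $P(\ba,b)\le\prod_jq^{O(n\log n)}|a_j^I|^{-1/2}$.
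\end{proposition}
\begin{proof}
Suppose that $H=\langle x_1,\dots,x_c,y\rangle$ is soluble, and take a flag for $H$.
Let $U\leqslant I$ be the $p$-group of isometries acting trivially on all layers, and put $X=UHK^\times$.
The kernel of the action of $X$ on the layers is $U$.
Let $X_0$ be the subgroup of index at most $2$ fixing the idempotents of $K$.
For a constituent $N$ and a primitive idempotent $e\in K$, the space $Ne$ is zero or an irreducible $\F_pX_0$-module.
So the P\'alfy--Wolf bound gives $|X:U|\le2|V|^{9/4}$.

We claim that the subgroups $X$ arising in this way form $q^{O(cn)}$ classes under $I$.
Such a subgroup is determined by the flag and by the action of the $c+1$ generators of $H$ on the layers.
Up to $I$, there are $2^{O(n)}$ choices for the flag and the decomposition of its middle layer.
There are $q^{O(c)}$ choices for the parameters $\sigma,\tau$ of the generators, and we fix them.

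Let $\Phi$ be the semidirect product of $K^\times$ by a free group of rank $c+1$ acting through the automorphisms $\sigma$.
The subgroup $\Phi_0$ fixing the idempotents of $K$ has $O(c)$ generators.
A constituent $N$ either equals $Ne$ or is induced from it, for a suitable $e$.
So $N$, with the action of $K$ and of the generators, is determined by $e$ and the $\F_p\Phi_0$-module $Ne$.
By Lemma~\ref{lemModules} there are $|N|^{O(c)}$ possibilities up to isomorphism.

If $N$ lies in the middle layer, we must also choose the form.
The forms on $N$ that transform with the given parameters make up an additive group, whose nonzero members are nondegenerate by irreducibility.
Evaluation at a fixed nonzero vector shows that there are at most $|N|$ of them, and each is the polarization of at most $|N|$ quadratic forms.
By Section~\ref{secFlags}, isomorphisms between these data below $W^\perp$ are realized by $I$,
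and the action above $W^\perp$ is determined by duality. Multiplying over the constituents proves the claim.

Now let $Q\geqslant U$ be a Sylow $p$-subgroup of $I$. For $a\in\Gamma$ we have
\begin{align*}
\frac{|a^I\cap X|^2}{|a^I|}=\frac1{|I|}\sum_{g\in I}|a^I\cap X\cap X^g|
&\le\frac{|X:U|^2}{|I|}\sum_{g\in I}|Q\cap Q^g|\\
&=|X:U|^2\,\frac{|Q|^2}{|I|}\,|Q\backslash I/Q|.
\end{align*}
The Bruhat decomposition gives $|Q|^2\le4|I|$ and $|Q\backslash I/Q|\le q^{O(n)}n!$.
Therefore $|a^I\cap X|\le q^{O(n\log n)}|a^I|^{1/2}$.
We conclude by applying Lemma~\ref{lemCount} to the subgroups $X$, with membership as compatibility.
\end{proof}

\begin{corollary}\label{corClassical}
Let $0<\eps\le1/6$, and let $n$ be large in terms of $\eps$.
Then $P(\ba,b)\le w(\ba)^{-1/2+\eps}$ if $c=1$, and $P(\ba,b)\le w(\ba)^{-1/6}$ for all $c$.
\end{corollary}
\begin{proof}
Choose $\eta$ small in terms of $\eps$, and note that $|a_j^S|\le|a_j^I|$.
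If all entries of $\ba$ satisfy the first alternative of Lemma~\ref{lemDich},
then $P(\ba,b)\le w(\ba)^{-1/2+\eps}$ by Proposition~\ref{propSmall} and \eqref{eqClass}.
If all satisfy the second, the same bound follows from Proposition~\ref{propLarge}.
In general, split $\ba$ into two such tuples. One of them has $w\ge w(\ba)^{1/2}$, and we delete the other.
\end{proof}

\section{Bounded rank and the square-root law}

As in the proof of \cite[Theorem~1.2]{Sab26}, a bound on the derived length turns the solubilizer into the solution set of a system of word equations.
In bounded rank this allows us to replace cardinalities by dimensions.

Let $\bG$ be a simple adjoint algebraic group of rank $r$ over an uncountable algebraically closed field.
In this section $\dim$ denotes the dimension of a variety.
By Zassenhaus' theorem, the soluble subgroups of $\bG$ have derived length bounded in terms of $r$.
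So the sets $\Sol_\bG(x)$ are closed, and for each root system they form a constructible family over $\mathbb Z$.

\begin{lemma}\label{lemTorus}
Let $L$ be a connected reductive group, and let $z\in L$ normalize a subtorus $T$. Then $\dim z^L\ge2\dim z^T$.
\end{lemma}
\begin{proof}
Let $L_1=C_L(T)$. Conjugation by $z$ acts on $L/L_1$, and fixes pointwise the $C_L(z)$-orbit of the base point.
The tangent space $E$ at the base point is the sum of the nonzero weight spaces of $T$ on $\Lie(L)$.
Thus $\dim C_L(z)-\dim C_{L_1}(z)\le\dim C_E(z)$, and
\[ \dim z^L\ge\dim z^{L_1}+\dim[E,z]\ge\dim z^T+\sum_O(|O|-1), \]
where $O$ runs over the $\langle z\rangle$-orbits on the nonzero weights.

The dimension of $z^T$ is the rank of $z-1$ on the rational character space of $T$, on which $z$ has finite order.
The common kernel of the weights is $T\cap Z(L)$, so $z$ acts trivially modulo their span.
Hence $\dim z^T$ is the rank of $z-1$ on this span, and this is at most $\sum_O(|O|-1)$.
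\end{proof}

\begin{proposition}\label{propDim}
For $x\in\bG$ we have $\dim\Sol_\bG(x)\le\dim\bG-\frac12\dim x^\bG$.
\end{proposition}
\begin{proof}
Let $\mathcal C=x^\bG$, and let $\mathcal Z\subseteq\mathcal C\times\bG$ be the variety of pairs generating a soluble group.
Then $\dim\mathcal Z=\dim\mathcal C+\dim\Sol_\bG(x)$.

Given such a pair, let $H$ be the closure of the group it generates, and let $Q$ be minimal among the parabolic subgroups containing $H$.
Let $\pi\colon Q\to L$ be the projection onto a Levi subgroup, and put $X=\pi^{-1}(\pi(H))$.
The group $\pi(H)$ lies in no proper parabolic subgroup of $L$.
By the Borel--Tits theorem \cite{BT71} its unipotent radical is trivial, so $T=\pi(H)^\circ$ is a torus.

A theorem of Martin \cite{Mar03} says that a reductive group has only countably many conjugacy classes of strongly reductive subgroups,
and these include all closed subgroups lying in no proper parabolic.
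So the subgroups $X$ fall into countably many classes.
The pairs of $\mathcal C\times\bG$ lying in some conjugate of a given $X$ form a constructible set of dimension at most $\dim\bG+\dim(\mathcal C\cap X)$.
As the field is uncountable, it suffices to prove that
\begin{equation}\label{eqHalf}
\dim(\mathcal C\cap X)\le\tfrac12\dim\mathcal C.
\end{equation}

Let $z\in\pi(H)$. Since $T=[T,z]\,C_T(z)^\circ$, every element of $zT$ is $T$-conjugate to some $zt$ with $t\in C_T(z)^\circ$.
In a faithful representation of $\bG$, only finitely many such $zt$ have the same eigenvalues as $x$.
Since $\pi$ preserves eigenvalues, $\pi(\mathcal C\cap X)$ is a finite union of $T$-classes.
For every $z\in L$, an inequality of Lusztig \cite[Proposition~1.2]{Lus84} states that
\[ \dim(\mathcal C\cap\pi^{-1}(z))\le\tfrac12(\dim\mathcal C-\dim z^L). \]
So the part of $\mathcal C\cap X$ above $z^T$ has dimension at most $\dim z^T+\frac12(\dim\mathcal C-\dim z^L)$,
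and \eqref{eqHalf} follows from Lemma~\ref{lemTorus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thSimple}]
We may suppose that $x\neq1$.
By Proposition~\ref{propAlt} and Corollary~\ref{corClassical}, we may also suppose that $S$ is of Lie type, with rank $r$ bounded in terms of $\eps$.
Embed $S$ in the corresponding group $\bG$.
The Larsen--Pink inequality \cite[Theorem~4.2]{LP11} states that, for $\mathcal Y$ in a fixed constructible family of subvarieties of $\bG$,
\[ |S\cap\mathcal Y|=O\big(|S|^{\dim\mathcal Y/\dim\bG}\big), \]
with a constant depending only on the family.
It applies to all sufficiently large $S$, including the Suzuki and Ree groups \cite[Section~3]{LP11}.
Taking $\mathcal Y=\Sol_\bG(x)$ and then $\mathcal Y=x^\bG$, we deduce from Proposition~\ref{propDim} that
\[ \frac{|\Sol_S(x)|}{|S|}=O_r\big(|S|^{-\dim x^\bG/(2\dim\bG)}\big)=O_r\big(|x^S|^{-1/2}\big). \]
Since $|x^S|\to\infty$ with $|S|$, the constant is eventually smaller than $|x^S|^\eps$.
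\end{proof}

\begin{remark}\label{remSharp}
The exponent $1/2$ is optimal.
For a fixed Lie type and $q$ large, let $x$ be a regular semisimple element of a Borel subgroup $B$.
Then $B\subseteq\Sol_S(x)$ and $|S:B|^2=O_r(|x^S|)$.
A transvection $x\in\PSL_n(q)$ generates a metabelian group with every element fixing its center.
This gives density at least a constant times $q^{1-n}$, while $|x^S|$ is of order $q^{2n-2}$, uniformly in $n$ and $q$.
Finally, $x=(1\,2)(3\,4)\in\Alt(n)$ generates a metabelian group with $y$ whenever $\{1,2\}$ and $\{3,4\}$ are antipodal pairs on cycles of $y$ of even length.
This happens with probability of order $n^{-2}$, while $|x^S|$ is of order $n^4$.
\end{remark}

\section{Cosets and arbitrary finite groups}

\begin{proposition}\label{propTuples}
There is an absolute constant $0<\delta_0\le1$ such that $P(\ba,b)\le w(\ba)^{-\delta_0}$ for all $S$, $\ba$ and $b$.
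\end{proposition}
\begin{proof}
Proposition~\ref{propAlt} and Corollary~\ref{corClassical} leave the groups of Lie type of bounded rank, and finitely many others.

Let $S$ have bounded rank over $\F_q$, and put $G=\langle S,a_1,\dots,a_c,b\rangle$.
If $\langle x_1,\dots,x_c,y\rangle$ is soluble, it lies in a maximal subgroup $X$ of $G$ with $XS=G$.
There are $O(\log q)$ conjugacy classes of such subgroups \cite[Theorem~1.3]{LMS05}, and $S$ is transitive on each class.
The probability that $x_j\in X$ is the fixed point ratio of $a_j$ on the cosets of $X$, which is $O(q^{-1/2})$ by Liebeck and Saxl \cite{LS91}.
By Lemma~\ref{lemCount}, $P(\ba,b)\le q^{-c/3}$ for large $q$. This suffices, since $w(\ba)\le|S|^c\le q^{O(c)}$.

It remains to treat one fixed group $S$.
By \cite[Corollary~1.2]{FGG24}, $P(\ba,b)$ is bounded away from $1$.
Also, no soluble subgroup contains all of $a_j^S$, so $P(\ba,b)\le\nu(1-1/|S|)^c$, where $\nu$ is the number of subgroups of $\Aut(S)$.
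Together these bounds give $P(\ba,b)\le|S|^{-c\delta_S}$ for some $\delta_S>0$.
\end{proof}

We set $\delta=\delta_0/2$.
Theorem~\ref{thCoset} follows from the case $c=1$ of Propositions~\ref{propTuples} and~\ref{propAlt} and Corollary~\ref{corClassical}.
The passage to arbitrary groups is a quantitative version of Lucchini's reduction in \cite{Luc24}.

\begin{lemma}\label{lemPower}
Let $M=S^k$ and $x,g\in\Aut(M)$. The proportion of $y\in gM$ with $\langle x,y\rangle$ soluble is at most $|M:C_M(x)|^{-\delta}$.
\end{lemma}
\begin{proof}
The restrictions of $y$ to the different $\langle x,g\rangle$-orbits of simple factors are independent, so we may assume that there is only one orbit.
Write $x=(u_1,\dots,u_k)\rho$ and $y=(y_1,\dots,y_k)\pi$ in $\Aut(S)\wr\Sym(k)$.
The $y_i$ are independent and uniform in fixed cosets of $S$.
Let $\rho$ have $c$ cycles. After identifying the factors suitably, $u_i=1$ at all points of the $j$-th cycle but one, where $u_i=a_j$ (possibly trivial). Then
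\[ |M:C_M(x)|=|S|^{k-c}\prod_{j=1}^c|a_j^S|. \]

Form the connected graph on $\{1,\dots,k\}$ with edges $i\to i\rho$ labelled $u_i$ and edges $i\to i\pi$ labelled $y_i$.
The labels of the closed walks at $1$ form a subgroup $J\leqslant\Aut(S)$.
This is the group induced on the first factor by its normalizer in $\langle x,y\rangle$, so it is soluble if $\langle x,y\rangle$ is.

Choose a spanning tree consisting of the $k-c$ edges of $\rho$ other than those carrying the $a_j$, and of $c-1$ edges of $\pi$.
Let $t_j$ be the label of the path in the tree from $1$ to the $j$-th cycle, multiplied on the left by an auxiliary uniform element of $S$, the same for all $j$.
Exposing the tree from its root, we see that $t_1,\dots,t_c$ are independent and uniform in fixed cosets of $S$.
A conjugate of $J$ is generated by the $c$ elements $t_ja_jt_j^{-1}$ and by $k-c+1$ elements $t_jy_it_{j'}^{-1}$, one for each remaining edge of $\pi$.
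All these generators are independent.
The former are uniform in $S$-classes of sizes $|a_j^S|$, and the latter, say $z_0,\dots,z_{k-c}$, are uniform in cosets of $S$.
Conditioning on the $S$-classes of $z_1,\dots,z_{k-c}$ and applying Proposition~\ref{propTuples}, we obtain
\[ \Pr(J\text{ is soluble})\le\prod_{j=1}^c|a_j^S|^{-\delta_0}\ \prod_{i=1}^{k-c}\mathbb E\,|z_i^S|^{-\delta_0}. \]
The number of $S$-classes in a coset of $S$ is at most the class number of $S$, which is at most $|S|^{1/2}$ by \cite{FG12}.
So $\mathbb E\,|z_i^S|^{-1}\le|S|^{-1/2}$, and Jensen's inequality gives $\mathbb E\,|z_i^S|^{-\delta_0}\le|S|^{-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thAll}]
Let $M$ be the minimal normal subgroup in the given chief series.
The set $\Sol_G(x)$ is contained in the union of the cosets belonging to $\Sol_{G/M}(xM)$.
If $M$ is nonabelian, then Lemma~\ref{lemPower} shows that it has density at most $|M:C_M(x)|^{-\delta}$ in each of them.
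Induction on $|G|$ completes the proof.
\end{proof}

\begin{remark}
The exponent $1/2$ does not extend to outer automorphisms in bounded rank.
An involutory field automorphism $a$ of $S=\PSL_2(q)$ normalizes $\sqrt q+1$ Borel subgroups.
Their union has density of order $q^{-1/2}$, which is the order of $|a^S|^{-1/3}$.
Also, the product in Theorem~\ref{thAll} cannot be replaced by $|G:C_G(x)|^{-\delta}$, even if the soluble radical is trivial.
If $G=\Alt(5)\wr C_k$ and $x$ is an involution in one simple factor, then $\Sol_G(x)$ has density $3/5$, while $|x^G|=15k$.
\end{remark}

\end{document}
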